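\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times,cite}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\bu}{\bullet}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf A direct proof of the KP identities \\ for quasi-symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dimakis and M\"uller-Hoissen found a nonassociative product of quasi-symmetric
functions which turns the equations of the noncommutative Kadomtsev-Petviashvili
(KP) hierarchy into identities for complete symmetric functions. We prove these
identities directly from the definition of the product, by cutting the ordered
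set of variables at the smallest variable of a monomial. The proof is a single
multiplication of two elementary expansions. It needs no induction, shuffle
formula, coproduct or derivation. Cutting also gives, in a few lines each, the
distributivity rule and the infinitesimal bialgebra property of the product, and
the KP identities in two sets of variables.
\end{abstract}

\section{Introduction}
\label{sec:intro}
The algebra $\QSym$ of quasi-symmetric functions \cite{Gess84,MR95} contains the
symmetric functions \cite{Macd95}, and it underlies the sum identities that arise
when soliton solutions of the KP hierarchy are constructed as power series
\cite{OW83,DMH05,DMH06na}. In \cite{DMH09}, Dimakis and M\"uller-Hoissen studied
the nonassociative product $\bu$ on $\QSym$ that represents the nonlinear terms of
the hierarchy. They showed that it obeys a distributivity rule with respect to
the ordinary product, and that the outer coproduct is a derivation of it. From
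this they deduced that the complete symmetric functions $h_n$ satisfy the
\emph{KP identities}
\begin{equation}
  h_m \, h_{n+1} - h_{m+1} \, h_n
  = \sum_{k=1}^m h_k \bu (h_{m-k} \, h_n) - \sum_{k=1}^n h_k \bu (h_{n-k} \, h_m)
  \qquad m,n \geq 1 \; .
  \label{KPids}
\end{equation}
In this work we prove (\ref{KPids}) and both structural results, independently of
one another. The point is to leave the sum over the middle variable in the
definition of $\bu$ unevaluated, and to work with one term of it at a time.

The proof of (\ref{KPids}) in \cite{DMH09} has four steps. A recursion for the
ordinary product is extracted from a shuffle expansion (proposition~5.1 there).
The derivation property of the coproduct is checked on a basis
(proposition~5.2). Both enter an induction, with separate treatment of the
nonassociative terms, which yields the distributivity rule (proposition~5.3).
That rule is then applied to $h_m \, (1 \bu h_n)$ (proposition~7.2). An earlier
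proof \cite[sections 3--6]{DMH06na} takes place in an abstract weakly
nonassociative algebra. It constructs commuting derivations, proves Newton-type
recursions for them, exponentiates them to automorphisms, and transfers the
result to $\QSym$. Closest in spirit to our argument is
\cite[section 2.3]{DMH05}, where a distributivity rule in a mixable shuffle
algebra is explained by splitting one factor into two ordered parts. The proof
given here dispenses with all these auxiliary structures.

Our tools are not new. The description of the coproduct by an ordered sum of two
alphabets is standard \cite{Gess84,MR95}, and Grinberg \cite{Grin17} splits the
variables at a given index in order to prove identities for other products on
$\QSym$. The intermediate formula (\ref{half}) below, and the antisymmetrization
that finishes the proof, are taken from \cite{DMH09}. Our contribution is the
direct route to this formula and to the two structural results, which we have
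not found in the literature. For a different algebraic approach to solving the
noncommutative KP hierarchy, see \cite{BM25}.

Section~\ref{sec:KP} explains what (\ref{KPids}) has to do with the KP hierarchy.
Section~\ref{sec:qs} fixes the notation, and section~\ref{sec:products} writes
the product as a sum over cuts. Section~\ref{sec:relations} treats the two
structural results. Section~\ref{sec:ids} proves (\ref{KPids}), using only the
definition of the product in the form (\ref{cut}). Section~\ref{sec:super} extends
the proof to two sets of variables, and section~\ref{sec:final} closes with
some comments.

\section{From the KP hierarchy to the identities}
\label{sec:KP}
Let $\phi$ depend on $t_1,t_2,\ldots$ and take values in an associative algebra
$\cA$. Define differential operators $\chi_n$ by
$\sum_{n \geq 0} \la^n \chi_n = \exp ( \sum_{n \geq 1} \la^n \pa_{t_n}/n )$.
The noncommutative potential KP hierarchy can be written as
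\cite[section 3.3]{DMH06func}
\begin{equation}
  (\chi_m \chi_{n+1} - \chi_{m+1} \chi_n) \, \phi
  = \sum_{k=1}^n (\chi_k \phi) \, (\chi_{n-k} \chi_m \phi)
  - \sum_{k=1}^m (\chi_k \phi) \, (\chi_{m-k} \chi_n \phi)
  \qquad m,n \geq 1 \; .
  \label{hier}
\end{equation}
For a symmetric function $f$, written as a polynomial in the power sums $p_n$,
let $f(\pa)$ be the result of substituting $\pa_{t_n}$ for $p_n$. Since
$\sum_{n \geq 0} \la^n h_n = \exp ( \sum_{n \geq 1} \la^n p_n/n )$, we have
$h_n(\pa) = \chi_n$. The correspondence of \cite{DMH09} is the following rule for
rewriting expressions, where $f,g$ are symmetric and have no constant term:
\[
  f \mapsto - f(\pa) \phi \, , \qquad
  f \bu g \mapsto (f(\pa) \phi) \, (g(\pa) \phi) \; .
\]
It takes (\ref{KPids}) to (\ref{hier}) multiplied by $-1$. So there is one
identity for each equation of the hierarchy.

\section{Quasi-symmetric functions and alphabets}
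\label{sec:qs}
By an \emph{alphabet} we mean a totally ordered set of commuting variables. For
an alphabet $Y$ and a composition $C=(n_1,\ldots,n_r)$, let
\[
  M_C(Y) = \sum_{z_1 < \cdots < z_r \ \mathrm{in} \ Y} z_1^{n_1} \cdots z_r^{n_r}
  \, , \qquad M_\emptyset(Y) = 1 \; .
\]
Fix a countably infinite alphabet $X$. The series $M_C = M_C(X)$ form a basis of
the $\mathbb{Q}$-algebra $\QSym$, and $a(Y)$ is defined for all $a \in \QSym$ by
linearity. If $Y \subset X$, then $a(Y)$ arises from $a$ by setting the variables
outside $Y$ to zero, so that $(ab)(Y) = a(Y) \, b(Y)$. The value of $a$ on the
empty alphabet is its constant term $\varepsilon(a)$. The complete symmetric
function $h_n$ is the sum of all monomials of degree $n$, and $h_0=1$.

The outer coproduct is $\Delta(M_C) = \sum_{AB=C} M_A \otimes M_B$, where $AB$
denotes concatenation. We write $\Delta(c) = \sum c_{[1]} \otimes c_{[2]}$.
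Let $Y+Z$ be the disjoint union of two alphabets, with $Y$ placed before $Z$.
An increasing sequence in $Y+Z$ is an increasing sequence in $Y$ followed by one
in $Z$. Therefore
\begin{equation}
  c(Y+Z) = \sum c_{[1]}(Y) \, c_{[2]}(Z) \; .   \label{split}
\end{equation}
If $Y$ and $Z$ are infinite, this determines $\Delta(c)$, because the series
$M_A(Y) \, M_B(Z)$ are then nonzero and no two of them share a monomial.

\section{The products as sums over cuts}
\label{sec:products}
For $k \geq 1$ and compositions $A=(n_1,\ldots,n_r)$, $B=(m_1,\ldots,m_s)$,
possibly empty, the bilinear product $\bu_k$ of \cite{DMH09} is defined by
\[
  M_A \bu_k M_B
  = \sum_{u_1 < \cdots < u_r < z \leq v_1 < \cdots < v_s}
    u_1^{n_1} \cdots u_r^{n_r} \, z^k \, v_1^{m_1} \cdots v_s^{m_s} \, ,
\]
and $\bu = \bu_1$. Let $X_{<z}$ and $X_{\geq z}$ be the two parts into which
$z \in X$ cuts the alphabet. For fixed $z$, the sums over the $u$'s and the $v$'s
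are $M_A(X_{<z})$ and $M_B(X_{\geq z})$. Thus the definition reads
\begin{equation}
  a \bu_k b = \sum_{z \in X} a(X_{<z}) \, z^k \, b(X_{\geq z})
  \qquad \quad a,b \in \QSym \; .
  \label{cut}
\end{equation}
The term indexed by $z$ is divisible by $z$, so each monomial receives only
finitely many contributions.

Separating $z<v_1$ from $z=v_1$ in the defining sum, we see that
$M_A \bu_k M_{(m)B} = M_{A(k,m)B} + M_{A(k+m)B}$, while
$M_A \bu_k 1 = M_{A(k)}$. Hence $\QSym$ is closed under $\bu_k$. These two
expansions do not depend on the alphabet, so (\ref{cut}) also computes
$(a \bu_k b)(Y)$ for any alphabet $Y$ in place of $X$.

\begin{remark}
The associativity properties of the products can be read off from (\ref{cut}).
Both $a \bu_k (b \bu_l c)$ and $(a \bu_k b) \bu_l c$ are sums of the terms
$a(X_{<z}) \, z^k \, b(X_{\geq z} \cap X_{<w}) \, w^l \, c(X_{\geq w})$, the first
over $z \leq w$ and the second over $z<w$. Hence
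\[
  a \bu_k (b \bu_l c) - (a \bu_k b) \bu_l c = \varepsilon(b) \; a \bu_{k+l} c \; .
\]
The right hand side vanishes if $b$ is itself one of the products (\ref{cut}),
which is \emph{weak nonassociativity}. The case $b=1$ expresses every $\bu_k$
through $\bu$ and $1$. Together with $M_{A(k)} = M_A \bu_k 1$, it shows that $1$
generates $(\QSym,\bu)$.
\end{remark}

\section{Relations with the ordinary product and the coproduct}
\label{sec:relations}
We first prove the distributivity rule \cite[proposition 5.3]{DMH09}.

\begin{proposition}
\label{prop:distr}
For $a,b,c \in \QSym$ and $k \geq 1$,
\[
  c \, (a \bu_k b) = \sum (c_{[1]} \, a) \bu_k (c_{[2]} \, b) \; .
\]
\end{proposition}
\begin{proof}
For every $z$ we have $X = X_{<z} + X_{\geq z}$, so
$c = \sum c_{[1]}(X_{<z}) \, c_{[2]}(X_{\geq z})$ by (\ref{split}). Multiply the
term of (\ref{cut}) indexed by $z$ by this expression for $c$, and sum over $z$.
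\end{proof}

The choice $a=M_C$, $b=1$ gives the recursion
$M_{C(k)} \, c = \sum (M_C \, c_{[1]}) \bu_k c_{[2]}$ of
\cite[proposition 5.1]{DMH09}. The next result \cite[proposition 5.2]{DMH09}
says that $\Delta$ is a derivation of $\bu_k$. This is the defining property of
an infinitesimal bialgebra \cite{JR79,Agui00}, here with a nonassociative product.

\begin{proposition}
\label{prop:deriv}
For $a,b \in \QSym$ and $k \geq 1$,
\[
  \Delta(a \bu_k b) = \sum a_{[1]} \otimes (a_{[2]} \bu_k b)
                    + \sum (a \bu_k b_{[1]}) \otimes b_{[2]} \; .
\]
\end{proposition}
\begin{proof}
Let $Y,Z$ be infinite alphabets. A variable of $Y+Z$ lies in $Z$ or in $Y$, so
(\ref{cut}) and (\ref{split}) give
\begin{align*}
  (a \bu_k b)(Y+Z)
  &= \sum_{z \in Z} a(Y+Z_{<z}) \, z^k \, b(Z_{\geq z})
   + \sum_{z \in Y} a(Y_{<z}) \, z^k \, b(Y_{\geq z}+Z) \\
  &= \sum a_{[1]}(Y) \, (a_{[2]} \bu_k b)(Z)
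   + \sum (a \bu_k b_{[1]})(Y) \, b_{[2]}(Z) \; . \qedhere
\end{align*}
\end{proof}

\section{Proof of the KP identities}
\label{sec:ids}
We now come to the main result. Its proof does not use
section~\ref{sec:relations}.

\begin{theorem}
\label{thm:KP}
The identities (\ref{KPids}) hold for all $m,n \geq 1$.
\end{theorem}
\begin{proof}
A monomial of degree $n+1$ is its smallest variable $z$ times a monomial of
degree $n$ in $X_{\geq z}$. For any $z$, a monomial of degree $m$ is a monomial in
$X_{<z}$ times a monomial in $X_{\geq z}$. Both factorizations are unique, so
\[
  h_{n+1} = \sum_{z \in X} z \, h_n(X_{\geq z}) \, , \qquad\quad
  h_m = \sum_{k=0}^m h_k(X_{<z}) \, h_{m-k}(X_{\geq z})
  \quad \mbox{for every } z \; .
\]
Multiply the term indexed by $z$ in the first formula by the second formula,
taken at the same $z$. By (\ref{cut}),
\begin{equation}
  h_m \, h_{n+1}
  = \sum_{k=0}^m \sum_{z \in X} h_k(X_{<z}) \, z \, (h_{m-k} \, h_n)(X_{\geq z})
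  = \sum_{k=0}^m h_k \bu (h_{m-k} \, h_n) \; .
  \label{half}
\end{equation}
Subtract the same equation with $m$ and $n$ exchanged. The terms with $k=0$ both
equal $1 \bu (h_m \, h_n)$ and cancel, which leaves (\ref{KPids}).
\end{proof}

\begin{remark}
In words, $h_m \, h_{n+1}$ enumerates pairs of monomials of degrees $m$ and $n+1$.
The summand $h_k \bu (h_{m-k} \, h_n)$ enumerates those pairs in which exactly $k$
factors of the first monomial are smaller than every factor of the second.
\end{remark}

For example, take $m=1$, $n=2$, and insert $h_1 = p_1$, $2 h_2 = p_1^2+p_2$ and
$6 h_3 = p_1^3 + 3 p_1 p_2 + 2 p_3$. We obtain
\begin{equation}
  4 \, p_1 p_3 - 3 \, p_2^2 - p_1^4
  = - 6 \, (p_1^2 \bu p_1 + p_1 \bu p_1^2) + 6 \, (p_1 \bu p_2 - p_2 \bu p_1) \; .
  \label{first}
\end{equation}
The rule of section~\ref{sec:KP} turns this into the KP equation
$4 \phi_{t_1t_3} - 3 \phi_{t_2t_2} - \phi_{t_1t_1t_1t_1}
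= 6 (\phi_{t_1}^2)_{t_1} - 6 [\phi_{t_1},\phi_{t_2}]$.

\section{Two sets of variables}
\label{sec:super}
Soliton solutions involve pairs of variables $x_i,y_i$, where $i$ runs through
$\{1,\ldots,N\}$ or through all positive integers. The corresponding version of
(\ref{KPids}) is announced in \cite[section 8]{DMH09}, and sum identities of this
kind are derived in \cite{DMH05} by means of the shuffle algebra. Here
it follows from the same multiplication as before.

For a power series $a$ in these variables, let $a_{<i}$ be the result of setting
$x_j=y_j=0$ unless $j<i$. Define $a_{\leq i}$, $a_{\geq i}$ and $a_{>i}$
likewise. The product of \cite[section 8]{DMH09} is
\begin{equation}
  a \bu b = \sum_i \big( a_{<i} \, x_i \, b_{\geq i}
                       - a_{\leq i} \, y_i \, b_{>i} \big) \; .
  \label{scut}
\end{equation}
Indeed, for monomials $a,b$ the restrictions merely impose the inequalities on
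$i$ by which the product is defined there. The complete supersymmetric functions
$\bh_n$ are given by
\[
  H(\la) = \sum_{n \geq 0} \la^n \, \bh_n
  = \prod_i \frac{1-\la y_i}{1-\la x_i}
  = \exp \Big( \sum_{n \geq 1} \frac{\la^n}{n} \, \bp_n \Big) \, , \qquad
  \bp_n = \sum_i (x_i^n - y_i^n) \; .
\]

\begin{proposition}
\label{prop:super}
The identities (\ref{KPids}) hold for the $\bh_n$ and the product (\ref{scut}).
\end{proposition}
\begin{proof}
We have $(1-\mu x_i) \, H(\mu)_{\geq i} = (1-\mu y_i) \, H(\mu)_{>i}$. Telescoping,
which is a finite operation for the coefficient of each monomial, gives
\[
  H(\mu) - 1 = \sum_i \big( H(\mu)_{\geq i} - H(\mu)_{>i} \big)
  = \mu \sum_i \big( x_i \, H(\mu)_{\geq i} - y_i \, H(\mu)_{>i} \big) \; .
\]
Multiply by $H(\la)$, written as $H(\la)_{<i} \, H(\la)_{\geq i}$ in the term with
$x_i$, and as $H(\la)_{\leq i} \, H(\la)_{>i}$ in the term with $y_i$. By
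(\ref{scut}), the result is
\[
  H(\la) \, (H(\mu)-1) = \mu \; H(\la) \bu \big( H(\la) \, H(\mu) \big) \; .
\]
The coefficient of $\la^m \mu^{n+1}$ is
$\bh_m \bh_{n+1} = \sum_{k=0}^m \bh_k \bu (\bh_{m-k} \bh_n)$. Now antisymmetrize in
$m$ and $n$.
\end{proof}

\begin{remark}
We recover the known fact \cite{OW83,DMH05} that the soliton series solves the
hierarchy. Let $\cA$ be a complex algebra. Take finitely many $c_i \in \cA$ and
$u_i,v_i \in \mathbb{C}$ with $v_i \neq u_j$ for all $i,j$. Put
$\phi_i = c_i \exp \sum_n t_n (u_i^n - v_i^n)$ and, as a formal series in
$\epsilon$,
\[
  \phi = \sum_{r \geq 1} \sum_{i_1,\ldots,i_r} w_{i_1 \ldots i_r} \, , \qquad
  w_{i_1 \ldots i_r} = \frac{\epsilon^r \, \phi_{i_1} \cdots \phi_{i_r}}
     {(v_{i_1}-u_{i_2}) \cdots (v_{i_{r-1}}-u_{i_r})} \; .
\]
Fix a word $i_1 \ldots i_r$, write $w$ for its term, and specialize $N=r$,
$x_j = u_{i_j}$, $y_j = v_{i_j}$. Then $\pa_{t_n} w = \bp_n w$. Hence
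$f(\pa) w = \mathbf{f} w$ for a symmetric function $f$, where $\mathbf{f}$ is $f$
with $\bp_n$ in place of $p_n$. Suppose that $f,g$ have no constant term. Summing
over the ways to cut the word in two, we find that its contribution to
$(f(\pa)\phi) \, (g(\pa)\phi)$ is
\[
  \sum_{j=1}^{r-1} \mathbf{f}_{\leq j} \, (y_j - x_{j+1}) \, \mathbf{g}_{>j} \; w
  = - (\mathbf{f} \bu \mathbf{g}) \, w \; .
\]
By proposition~\ref{prop:super}, each word therefore contributes equally to the
two sides of (\ref{hier}).
\end{remark}

\section{Final remarks}
\label{sec:final}
Expanding the product $\bu$ in a basis of $\QSym$ merges the middle variable with
its neighbours, and the ordinary product then has to be handled by shuffles.
As long as that variable is kept fixed, the two factors of (\ref{cut}) live on
complementary parts of the alphabet, and multiplication by a third function only
requires splitting it at the same place. This is why no induction occurs above.
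The proofs of theorem~\ref{thm:KP} and propositions~\ref{prop:distr},
\ref{prop:deriv} and \ref{prop:super} involve no division by integers, so they
hold over any commutative coefficient ring.

The results of \cite{DMH09} on the antipode are not needed for the KP identities,
and we have not revisited them. Nor have we addressed the conjecture made there
that all $\bu$-identities among symmetric functions without constant term
correspond to consequences of the KP hierarchy.

\end{document}
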